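\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title{On maximum cuts of token graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every cut of a weighted graph on $n$ vertices lifts to a cut of its $k$-token graph that is $\binom{n-2}{k-1}$ times as heavy. We determine the graphs for which this construction is optimal. For each $2\le k\le n-2$, it yields a maximum cut for all positive weights if and only if the graph has no \emph{odd $K_5$ minor}. In particular, it is optimal for every planar graph. For arbitrary graphs, we reduce the known bound on its loss from a factor $8/5$ to $4/3+o(1)$. We also show that it is asymptotically optimal for unweighted graphs whose average degree tends to infinity.
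\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a simple graph on $n$ vertices with edge weights $w$, and let $1\le k\le n-1$. The \emph{$k$-token graph} $F_k(G)$ has the $k$-subsets of $V$ as its vertices~\cite{Token}. Two subsets are adjacent if their symmetric difference is an edge $e$ of $G$, and the edge joining them has weight $w_e$. We write $\mc(G,w)$ and $\mc_k(G,w)$ for the largest weight of a cut in $G$ and in $F_k(G)$, respectively. We omit $w$ when all weights equal $1$.

A cut $\sigma\colon V\to\{\pm1\}$ of $G$ determines a cut $A\mapsto\prod_{v\in A}\sigma(v)$ of $F_k(G)$, called its \emph{parity lift}. Each edge of $G$ has $\binom{n-2}{k-1}$ copies in $F_k(G)$, and the lift cuts precisely the copies of the edges cut by $\sigma$. Hence
\begin{equation}\label{eq:lift}
\mc_k(G,w)\ge \binom{n-2}{k-1}\mc(G,w).
\end{equation}
This bound is due to Alejandro-Soto, Araujo, Fabila-Monroy, G\'omez-Galicia, Hibat-Allah, Raj, Shamim and Trujillo-Negrete~\cite{MaxCutToken}. They also found that it can be strict, since $\mc_2(K_5)=20$ while $3\mc(K_5)=18$. Their work leads to the following question.

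\begin{question}\label{q:main}
For which graphs is the parity lift of a maximum cut always a maximum cut of the token graph?
\end{question}

The motivation comes from quantum spin systems. Token graphs describe the Heisenberg model at fixed magnetization, and their spectra give the extreme energies of Quantum Max-Cut and related Hamiltonians~\cite{APS,BBKL}. Choosing the best signs for an antiferromagnetic wave function with prescribed amplitudes is a weighted maximum cut problem on a token graph~\cite{Signs}. For equal amplitudes, this is the problem of computing $\mc_k(G,w)$. On a bipartite graph the parity lift is Marshall's sign rule~\cite{Marshall}, so Question~\ref{q:main} asks on which frustrated graphs a rule of the same form remains optimal at equal amplitudes.

The earlier work~\cite{MaxCutToken} treats both special families and general graphs. Among special families, equality holds in \eqref{eq:lift} for bipartite graphs and for unweighted equilateral pieces of the triangular lattice. For an arbitrary unweighted patch of the triangular or kagome lattice with boundary length $L$, the two sides of \eqref{eq:lift} differ by a factor of at most $1+2L/n$. For unweighted complete graphs the factor is at most $1+2/n$. For general graphs with positive weights it is $1+O(k/n)$ and never exceeds $8/5$. In the other direction, disjoint unions of copies of $K_5$ give a factor of at least $13/12-o(1)$ at $k=n/2$.

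The graph $K_5$ is also the basic obstruction in the linear programming approach to maximum cuts. Following Gr\"otschel and Pulleyblank~\cite{GP}, call $G$ \emph{weakly bipartite} if all vertices of the polyhedron
\[
Q(G)=\Big\{y\in\R_{\ge0}^E:\ \sum_{e\in C}y_e\ge 1\text{ for every odd cycle }C\Big\}
\]
are integral. Guenin~\cite{Guenin} characterized these graphs by an excluded minor; see~\cite{Schrijver} for a short proof.

\begin{definition}[Odd $K_5$ Minor]
A graph has a \emph{$K_5$ minor} if it contains five vertex-disjoint trees, every two of which are joined by an edge. It has an \emph{odd $K_5$ minor} if the trees and the ten joining edges can be chosen together with a $2$-coloring of the vertices in which all tree edges are bichromatic and all joining edges are monochromatic.
\end{definition}

\begin{theorem}[Guenin]\label{thm:guenin}
A graph is weakly bipartite if and only if it has no odd $K_5$ minor.
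\end{theorem}

We answer Question~\ref{q:main} by showing that the weakly bipartite graphs are exactly those for which the parity lift is optimal under all positive weights. The answer is the same for every nontrivial number of tokens. We also prove two general bounds on how much the lift can lose.

\section{Preliminaries}
We study a cut of the token graph through the effect of moving one token from $u$ to $v$. It is important to record this effect for all pairs $u,v$, including those that are not edges of $G$.

\begin{definition}[Swap Distance]
Let $f\colon\binom Vk\to\{\pm1\}$. For distinct $u,v\in V$, put
\[
d_f(u,v)=\Pr\big[f(S+u)\ne f(S+v)\big],
\]
where $S$ is a uniformly random $(k-1)$-subset of $V\setminus\{u,v\}$.
\end{definition}

The cut $f$ contains a fraction $d_f(e)$ of the copies of an edge $e$. Therefore
\begin{equation}\label{eq:value}
\mc_k(G,w)=\binom{n-2}{k-1}\max_f\ \sum_{e\in E}w_e\,d_f(e).
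\end{equation}

We say that a vector $d\in[0,1]^E$ satisfies the \emph{cycle inequalities} if
\begin{equation}\label{eq:cycle}
\sum_{e\in F}(1-d_e)+\sum_{e\in C\setminus F}d_e\ge 1
\end{equation}
for every cycle $C$ of $G$ and every set $F$ consisting of an odd number of its edges. For weights of both signs we use the following theorem~\cite{BM}, which builds on work of Seymour~\cite{Seymour}.

\begin{theorem}[Barahona--Mahjoub]\label{thm:bm}
If $G$ has no $K_5$ minor, then every $d\in[0,1]^E$ satisfying the cycle inequalities is a convex combination of incidence vectors of cuts of $G$.
\end{theorem}

\textbf{Notation:} We abbreviate $S\cup\{u\}$ to $S+u$ and $S\setminus\{u\}$ to $S-u$. The total edge weight is $W=\sum_e w_e$. Standard basis vectors are denoted by $\mathbf e_i$, and $\norm{\cdot}$ is the Euclidean norm. One side of a cut may be empty.

\section{Results and Proof Plan}
Our main result is the following characterization. Its second part allows negative weights, which correspond to ferromagnetic couplings.

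\begin{theorem}[Optimality of the Parity Lift]\label{thm:main}
Let $G$ be a graph on $n$ vertices and fix $2\le k\le n-2$. The identity
\[
\mc_k(G,w)=\binom{n-2}{k-1}\mc(G,w)
\]
\begin{enumerate}
\item[(a)] holds for all positive weights $w$ if and only if $G$ has no odd $K_5$ minor;
\item[(b)] holds for all real weights $w$ if and only if $G$ has no $K_5$ minor.
\end{enumerate}
\end{theorem}

Planar graphs have no $K_5$ minor. So the identity holds for every finite subgraph of the triangular or kagome lattice, with arbitrary weights and with no error term from the boundary. Moreover, the maximum cut of a weakly bipartite graph with positive rational weights can be computed in polynomial time~\cite{GP}. The same is therefore true of $\mc_k(G,w)$, although $F_k(G)$ may have exponentially many vertices.

The range of $k$ cannot be enlarged, because $F_1(G)$ and $F_{n-1}(G)$ are isomorphic to $G$. The quantifier over the weights is also needed: the values computed in~\cite{MaxCutToken} give $\mc_2(K_6)=36=4\mc(K_6)$.

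The two directions of Theorem~\ref{thm:main} come from the behavior of swap distances on three and on five points. On three points, a swap distance cannot be distinguished from an average of ordinary cuts.

\begin{lemma}[Three Points]\label{lem:three}
For every $f\colon\binom Vk\to\{\pm1\}$ and all distinct $u,v,z\in V$, there is a random map $\sigma\colon\{u,v,z\}\to\{\pm1\}$ such that $\Pr[\sigma(i)\ne\sigma(j)]=d_f(i,j)$ for all distinct $i,j\in\{u,v,z\}$. Consequently, $d_f$ satisfies the cycle inequalities of every graph on $V$.
\end{lemma}

A cut of $K_5$ has at most six edges. Swap distances can violate this bound, even if each of the five points is replaced by a class of any prescribed size.

\begin{lemma}[Five Classes]\label{lem:five}
Let $V_1,\ldots,V_5$ be a partition of $V$ into nonempty sets, and let $2\le k\le n-2$. There is a function $g\colon\binom Vk\to\{\pm1\}$ with the following properties. The distance $d_g$ vanishes within each class, it takes a constant value $d_{ab}$ between $V_a$ and $V_b$ for $a\ne b$, and
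\[
\sum_{1\le a<b\le5}d_{ab}>6.
\]
\end{lemma}

\subsection*{General graphs}
When an odd $K_5$ minor is present, we bound the loss in two ways.

\begin{theorem}[A Factor of Four Thirds]\label{thm:fourthirds}
For all nonnegative weights and all $1\le k\le n-1$,
\[
\mc_k(G,w)\le\left(1-\frac{(k-1)(n-k+1)}{n(n-1)}\right)^{-1}\binom{n-2}{k-1}\mc(G,w).
\]
The first factor on the right is at most $\frac{4(n-1)}{3n-4}$.
\end{theorem}

\begin{theorem}[Large Average Degree]\label{thm:degree}
Let $G$ be an unweighted graph of average degree $\Delta>0$. For all $1\le k\le n-1$,
\[
\mc_k(G)\le\big(1+17\Delta^{-1/4}\big)\binom{n-2}{k-1}\mc(G).
\]
\end{theorem}

We do not determine the worst possible factor. By Theorem~\ref{thm:fourthirds} and the example in~\cite{MaxCutToken}, it lies between $13/12$ and $4/3$ as $n\to\infty$.

\section{All but the obstruction}
This section contains the upper bounds on $\mc_k$. The construction of cuts that beat the parity lift is given in Section~\ref{sec:obstruction}.

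\begin{proof}[Proof of Lemma~\ref{lem:three}]
We use the two kinds of triangles in a token graph, which were described in~\cite{Token} and counted in~\cite{MaxCutToken}. Put $V'=V\setminus\{u,v,z\}$. Form a list containing the triple
\[
\big(f(R+u),\ f(R+v),\ f(R+z)\big)
\]
for each $(k-1)$-subset $R$ of $V'$, and the triple
\[
\big(f(R+v+z),\ f(R+u+z),\ f(R+u+v)\big)
\]
for each $(k-2)$-subset $R$ of $V'$. The list has $\binom{n-3}{k-1}+\binom{n-3}{k-2}=\binom{n-2}{k-1}$ entries. Let $(\sigma(u),\sigma(v),\sigma(z))$ be a uniformly random entry.

A $(k-1)$-subset $S$ of $V\setminus\{u,v\}$ either avoids $z$, so that $S=R$ indexes a triple of the first kind, or equals $R+z$, where $R$ indexes a triple of the second kind. In both cases the first two signs of the triple are $f(S+u)$ and $f(S+v)$, in some order. Thus $\Pr[\sigma(u)\ne\sigma(v)]=d_f(u,v)$. The other two pairs are symmetric.

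For the last assertion, put $y^{+1}=d_f$ and $y^{-1}=1-d_f$, so that $y^{s}(i,j)=\Pr[\sigma(i)\sigma(j)\ne s]$. The union bound gives
\begin{equation}\label{eq:triangle}
y^{st}(u,z)\le y^{s}(u,v)+y^{t}(v,z)\qquad\text{for } s,t\in\{\pm1\}.
\end{equation}
Given $C$ and $F$ as in \eqref{eq:cycle}, set $s_e=-1$ on $F$ and $s_e=1$ on $C\setminus F$. The product of these signs is $-1$. Fix an edge $e_0\in C$ and apply \eqref{eq:triangle} repeatedly along the path $C-e_0$. We obtain
\[
\sum_{e\in C-e_0}y^{s_e}(e)\ \ge\ y^{-s_{e_0}}(e_0)=1-y^{s_{e_0}}(e_0),
\]
which is \eqref{eq:cycle}.
\end{proof}

\begin{proof}[Lemma~\ref{lem:three} implies the ``if'' parts of Theorem~\ref{thm:main}]
By \eqref{eq:lift} and \eqref{eq:value}, it suffices to show that $\sum_ew_ed_f(e)\le\mc(G,w)$ for every $f$.

For (a), taking $F=C$ in \eqref{eq:cycle} shows that the vector $(1-d_f(e))_{e\in E}$ belongs to $Q(G)$. Since $w$ is positive, $\sum_ew_ey_e$ attains its minimum over $Q(G)$ at a vertex $y^*$, which is integral by Theorem~\ref{thm:guenin}. The support of $y^*$ meets every odd cycle, so the remaining edges form a bipartite graph and have weight at most $\mc(G,w)$. Therefore
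\[
\sum_e w_e\big(1-d_f(e)\big)\ \ge\ \sum_e w_ey^*_e\ \ge\ W-\mc(G,w),
\]
as required.

For (b), Theorem~\ref{thm:bm} writes $(d_f(e))_{e\in E}$ as a convex combination of cuts of $G$, each of weight at most $\mc(G,w)$.
\end{proof}

The proof of the bound $8/5$ in~\cite{MaxCutToken} freezes $k-1$ tokens, reads off a cut on the unoccupied vertices, and colors the occupied vertices at random. We improve it by reading off a second cut on the occupied vertices, obtained by moving a hole.

\begin{proof}[Proof of Theorem~\ref{thm:fourthirds}]
Fix $f$. Choose a uniformly random pair $S\subset T\subseteq V$ with $|S|=k-1$ and $|T|=k+1$, and an independent uniform sign $\varepsilon$. Define a cut of $G$ by
\[
\sigma(v)=\begin{cases} f(S+v) & \text{if } v\notin S,\\ \varepsilon f(T-v) & \text{if } v\in S.\end{cases}
\]
Consider an edge $uv$. Given that $u,v\notin S$, it is cut with probability $d_f(u,v)$. Given that $u,v\in S$, the set $T\setminus\{u,v\}$ is a uniform $(k-1)$-subset of $V\setminus\{u,v\}$, so the probability is again $d_f(u,v)$. The remaining case has probability $2\theta$, where $\theta=\frac{(k-1)(n-k+1)}{n(n-1)}$, and in that case the edge is cut with probability $1/2$. Since $d_f\le1$,
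\[
\mc(G,w)\ \ge\ \sum_e w_e\big((1-2\theta)d_f(e)+\theta\big)\ \ge\ (1-\theta)\sum_e w_ed_f(e).
\]
The first claim follows from \eqref{eq:value}, and the second from $\theta\le\frac{n}{4(n-1)}$.
\end{proof}

For Theorem~\ref{thm:degree} we use the principle that, when degrees are large, a random induced subgraph has no cut much better than the cuts of the whole graph; see, for example,~\cite{BHHS}. We prove the form we need by symmetrization, a method applied to this kind of sampling by Rudelson and Vershynin~\cite{RV}.

\begin{lemma}[Extending a Sampled Cut]\label{lem:extend}
Let $B$ be a positive semidefinite matrix indexed by $V$. Let $U\subseteq V$ be uniformly random of size $r$, and put $p=r/n$. There is a number $Z(U)\ge0$ with $\E Z(U)\le2\sqrt{\tr B}$ that has the following property. For every $\sigma\in[-1,1]^V$ supported on $U$, some $\tau\in[-1,1]^V$ satisfies
\[
\norm{B^{1/2}(\sigma-p\tau)}\le Z(U).
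\]
\end{lemma}

\begin{proof}
Let $\mathcal H=\{B^{1/2}z:\norm z\le1\}$ and define
\[
Z(U)=\sup_{h\in\mathcal H}\Big(\sum_{i\in U}|h_i|-p\sum_{i\in V}|h_i|\Big).
\]
By convex separation, the distance from $B^{1/2}\sigma$ to the compact convex set $pB^{1/2}[-1,1]^V$ equals $\sup_{h\in\mathcal H}\big(\langle h,\sigma\rangle-p\sum_i|h_i|\big)$. This is at most $Z(U)$.

To estimate $\E Z(U)$, we pass to sampling with replacement, as in~\cite{Hoeffding}. Draw $i_1,\ldots,i_r$ independently and uniformly from $V$, and extend the set of values drawn to an $r$-set $U$ uniformly at random. Then $U$ is uniform, and by symmetry $\E[\sum_t\mathbf e_{i_t}\mid U]$ is the indicator vector of $U$. Let $i'_t$ be independent copies of the $i_t$, and let $\varepsilon_t$ be independent uniform signs. Two applications of Jensen's inequality give
\[
\E Z(U)\le\E\sup_{h\in\mathcal H}\sum_t\big(|h_{i_t}|-|h_{i'_t}|\big)
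=\E\sup_{h\in\mathcal H}\sum_t\varepsilon_t\big(|h_{i_t}|-|h_{i'_t}|\big)
\le2\,\E\sup_{h\in\mathcal H}\sum_t\varepsilon_t|h_{i_t}|.
\]
The contraction principle~\cite[Theorem~11.6]{BLM} gives $\E\sup_{x\in X}\sum_t\varepsilon_t|x_t|\le\E\sup_{x\in X}\sum_t\varepsilon_tx_t$ for every bounded $X\subset\R^r$. Applying it conditionally on the $i_t$, we find
\[
\E Z(U)\le2\,\E\Big\|B^{1/2}\sum_t\varepsilon_t\mathbf e_{i_t}\Big\|\le2\sqrt{p\tr B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Complementation identifies $F_k(G)$ with $F_{n-k}(G)$, so assume $k\le n/2$. Let $M$ be the adjacency matrix and $D$ the diagonal degree matrix. Let $N=D^{-1/2}MD^{-1/2}$, with zero rows and columns at isolated vertices. Put $B=D^{1/2}|N|D^{1/2}$, where $|N|=(N^2)^{1/2}$. The eigenvalues of $N$ lie in $[-1,1]$, so
\begin{equation}\label{eq:B}
B\preceq D\qquad\text{and}\qquad |x^TMy|\le\norm{B^{1/2}x}\norm{B^{1/2}y}\quad\text{for all }x,y.
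\end{equation}
Also $|N|_{ii}^2\le(N^2)_{ii}$, and $\sum_iD_{ii}(N^2)_{ii}=\sum_i\sum_{j\sim i}D_{jj}^{-1}\le n$. By Cauchy--Schwarz,
\[
\tr B=\sum_iD_{ii}|N|_{ii}\le\sqrt{2Wn}=2W\Delta^{-1/2}.
\]

Fix $f$, choose a uniform $(k-1)$-set $S$, and let $U=V\setminus S$ and $r=n-k+1$. Set $\sigma_v=f(S+v)$ on $U$ and $\sigma_v=0$ on $S$. Take $\tau$ from Lemma~\ref{lem:extend}. The entries of $\sigma+p\tau$ have absolute value at most $2$, so \eqref{eq:B} gives
\[
\big|\sigma^TM\sigma-p^2\tau^TM\tau\big|=\big|(\sigma-p\tau)^TM(\sigma+p\tau)\big|\le2\sqrt{2W}\,Z(U).
\]
Rounding the entries of $\tau$ independently to signs with the same means shows that $\frac W2-\frac14\tau^TM\tau\le\mc(G)$. The number of edges of $G[U]$ cut by $\sigma$ is therefore
\[
\frac{|E(G[U])|}2-\frac{\sigma^TM\sigma}4\ \le\ \frac{|E(G[U])|}2+p^2\Big(\mc(G)-\frac W2\Big)+\frac{\sqrt{2W}}2\,Z(U).
\]
An edge lies inside $U$ with probability $q=\frac{r(r-1)}{n(n-1)}$. Taking expectations yields
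\[
q\sum_ed_f(e)\ \le\ \frac{qW}2+p^2\Big(\mc(G)-\frac W2\Big)+2W\Delta^{-1/4}.
\]
We have $q\ge1/4$ because $r\ge n/2+1$, and $p^2-q=\frac{p(1-p)}{n-1}\le\frac1{4(n-1)}$. Dividing by $q$ and using $W\le2\mc(G)$, we obtain
\[
\sum_ed_f(e)\le\Big(1+\frac1{n-1}+16\Delta^{-1/4}\Big)\mc(G).
\]
Since $\Delta\le n-1$, we have $\frac1{n-1}\le\Delta^{-1/4}$, and \eqref{eq:value} finishes the proof.
\end{proof}

\section{The odd \texorpdfstring{$K_5$}{K5} obstruction}\label{sec:obstruction}
It remains to prove Lemma~\ref{lem:five} and to deduce the ``only if'' parts of Theorem~\ref{thm:main}. Fix a partition $V_1,\ldots,V_5$ of $V$, and write $c_a=|V_a|\ge1$.

The \emph{type} of a $k$-set $A$ is the vector $x\in\Z^5$ with $x_a=|A\cap V_a|$. We regard any function $g\colon\Z^5\to\{\pm1\}$ as a cut of the token graph by evaluating it on types. Such a cut is invariant under permutations of each class. So $d_g$ vanishes within classes and has a constant value $d_{ab}$ between $V_a$ and $V_b$. Put
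\[
\Phi(g)=\sum_{a<b}d_{ab}.
\]
We must find $g$ with $\Phi(g)>6$.

\begin{remark}[Creating room for an improvement]
The best parity lifts that are constant on each class have $\Phi=6$. We first place them in a much larger family of cuts of the same value, indexed by an arbitrary sign function on $\Z^3$. We then reverse the sign of a single type. The freedom in the family lets us choose the signs around that type in advance, so that the reversal gains more than it loses.
\end{remark}

Split the five indices into the three \emph{groups} $\{1,2\}$, $\{3,4\}$ and $\{5\}$. Let
\[
\pi(x)=(x_1+x_2,\ x_3+x_4,\ x_5)
\]
record the number of tokens in each group.

\begin{lemma}[A Family of Equally Good Cuts]\label{lem:family}
For every $\psi\colon\Z^3\to\{\pm1\}$, the function $g_\psi(x)=(-1)^{x_2+x_4}\psi(\pi(x))$ satisfies $\Phi(g_\psi)=6$.
\end{lemma}

\begin{proof}
Moving a token from $V_1$ to $V_2$ preserves $\pi$ and changes the sign of $g_\psi$. Hence $d_{12}=1$, and likewise $d_{34}=1$. For $b\in\{3,4,5\}$, apply Lemma~\ref{lem:three} to one vertex from each of $V_1$, $V_2$ and $V_b$. The first two random signs always differ, so exactly one of them differs from the third. Thus $d_{1b}+d_{2b}=1$. The same argument gives $d_{35}+d_{45}=1$. These six equations involve each of the ten distances once.
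\end{proof}

\begin{lemma}[Reversing One Type]\label{lem:flip}
Let $x$ be the type of some $k$-set, and put $p_a=x_a/c_a$. Let $g'$ be obtained from $g\colon\Z^5\to\{\pm1\}$ by changing its sign at $x$. Then $\Phi(g')-\Phi(g)$ is a positive multiple of
\[
\Gamma=\sum_{a\ne b}p_a(1-p_b)\,g(x)\,g(x-\mathbf e_a+\mathbf e_b).
\]
\end{lemma}

\begin{proof}
There are $\nu=\prod_a\binom{c_a}{x_a}>0$ sets of type $x$. Fix a vertex $v_a\in V_a$ for each $a$. The quantity $\binom{n-2}{k-1}\Phi(g)$ counts the pairs of $k$-sets that are separated by $g$ and have symmetric difference $\{v_a,v_b\}$ for some $a<b$.

Two sets with such a symmetric difference have different types. Their pair therefore changes status exactly when one of them has type $x$. Exactly $\nu p_a(1-p_b)$ sets of type $x$ contain $v_a$ and avoid $v_b$. Each is paired with a set of type $x-\mathbf e_a+\mathbf e_b$, and the reversal changes the count by $g(x)g(x-\mathbf e_a+\mathbf e_b)$ for that pair. Summing gives $\binom{n-2}{k-1}(\Phi(g')-\Phi(g))=\nu\Gamma$.
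\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
We first choose the type. Since $2\le k\le n-2$, we can write $k=k_1+k_2+k_3$ with integers
\[
1\le k_1\le c_1+c_2-1,\qquad 1\le k_2\le c_3+c_4-1,\qquad 0\le k_3\le c_5.
\]
Fill $V_1$ before $V_2$, and $V_3$ before $V_4$. That is, put
\[
x_1=\min(k_1,c_1),\quad x_2=k_1-x_1,\quad x_3=\min(k_2,c_3),\quad x_4=k_2-x_3,\quad x_5=k_3.
\]
With $p_a=x_a/c_a$, we have $p_1>0$ and $p_2<1$, and either $p_2=0$ or $p_1=1$. The same holds for $p_3$ and $p_4$. Hence the numbers $\xi=p_1-p_2$ and $\eta=p_3-p_4$ are positive, and
\begin{equation}\label{eq:inside}
p_1(1-p_2)+p_2(1-p_1)=\xi,\qquad p_3(1-p_4)+p_4(1-p_3)=\eta.
\end{equation}

Next we compute $\Gamma$ for $g=g_\psi$, where $\psi(\pi(x))=1$. Let $s=(1,-1,1,-1,1)$. If $a$ lies in the $i$th group and $b$ lies in the $j$th group, then
\[
g_\psi(x)\,g_\psi(x-\mathbf e_a+\mathbf e_b)=s_as_b\,\psi(\pi(x)-\mathbf e_i+\mathbf e_j).
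\]
By \eqref{eq:inside}, the terms with $i=j$ contribute $-\xi-\eta$ to $\Gamma$. The sums of $s_ap_a$ and of $s_a(1-p_a)$ over the three groups form the vectors
\[
P=(\xi,\ \eta,\ p_5)\qquad\text{and}\qquad H=(-\xi,\ -\eta,\ 1-p_5),
\]
respectively. Therefore
\[
\Gamma=-\xi-\eta+\sum_{i\ne j}P_iH_j\,\psi(\pi(x)-\mathbf e_i+\mathbf e_j).
\]
The six points $\pi(x)-\mathbf e_i+\mathbf e_j$ with $i\ne j$ are distinct, and none of them equals $\pi(x)$. So we may choose $\psi$ to make every term of the last sum nonnegative. The sum then equals
\[
\sum_{i\ne j}|P_iH_j|=2\xi\eta+(\xi+\eta)(1-p_5)+(\xi+\eta)p_5=2\xi\eta+\xi+\eta.
\]
Thus $\Gamma=2\xi\eta>0$. By Lemmas~\ref{lem:family} and~\ref{lem:flip}, reversing the sign of $g_\psi$ at $x$ produces a function with $\Phi>6$.
\end{proof}

\begin{remark}
For $n=5$ and $k=2$, the construction has $\nu=\xi=\eta=1$. It raises the size of the cut from $18$ to $20$, in agreement with the value of $\mc_2(K_5)$ found in~\cite{MaxCutToken}.
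\end{remark}

\begin{proof}[Lemma~\ref{lem:five} implies the ``only if'' parts of Theorem~\ref{thm:main}]
Suppose that $G$ has a $K_5$ minor with trees $T_1,\ldots,T_5$ and joining edges $e_{ab}$. For part (a), take an odd minor, with coloring $\chi\colon V\to\{\pm1\}$. Let $V_a=V(T_a)$ for $a\le4$, and let $V_5$ consist of all other vertices of $G$. Take $g$ from Lemma~\ref{lem:five}. Then $d_g$ vanishes on the tree edges, and $\sum_{a<b}d_g(e_{ab})>6$.

For (b), give weight $-4$ to the tree edges, weight $1$ to the ten joining edges, and weight $0$ to all other edges. A cut of $G$ containing a tree edge has weight at most $10-4=6$. Any other cut is constant on each tree, so it contains at most six joining edges. Hence $\mc(G,w)\le6<\sum_ew_ed_g(e)$, and \eqref{eq:value} shows that \eqref{eq:lift} is strict.

For (a), use the same weights, except that the tree edges now have weight $4$. Let $t$ be the number of tree edges. A cut of $G$ that misses a tree edge has weight at most $4(t-1)+10=4t+6$. A cut that contains all tree edges agrees on $T_a$ with $\varepsilon_a\chi$ for some sign $\varepsilon_a$. It contains the monochromatic edge $e_{ab}$ exactly when $\varepsilon_a\ne\varepsilon_b$, which happens for at most six pairs. So $\mc(G,w)\le4t+6$.

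Now put $f(A)=g(A)\prod_{v\in A}\chi(v)$. Then $d_f=d_g$ on monochromatic edges and $d_f=1-d_g$ on bichromatic edges. Consequently
\[
\sum_ew_ed_f(e)=4t+\sum_{a<b}d_g(e_{ab})>4t+6,
\]
and \eqref{eq:lift} is strict. Both sides of \eqref{eq:lift} are continuous in $w$, so the inequality stays strict when the zero weights are replaced by sufficiently small positive ones.
\end{proof}

\section*{Statement of AI Use}
This manuscript, including its proofs, was written by an AI model. No proof relies on a computer calculation.

\end{document}
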